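\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{mthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\overline{R}}
\newcommand{\Rp}{\overline{R}{}'}
\newcommand{\Vc}{\mathcal{V}^c(\mathfrak{gl}_N)}
\newcommand{\Xo}{\mathcal{Y}^{\rm tw}_h(\mathfrak{o}_N)}
\newcommand{\YK}{\mathcal{Y}(K)}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ts}{\mathsf{T}}
\newcommand{\Sh}{\widehat{\mathcal{S}}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
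\allowdisplaybreaks

\begin{document}

\title[Classifying deformed $\phi$-coordinated modules]{Classifying deformed $\phi$-coordinated modules associated with twisted $h$-Yangians and reflection algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bagnoli and Ko\v{z}i\'c associated deformed $\phi$-coordinated modules for the quantum affine vertex algebra $\Vc$ with restricted modules for the generalized orthogonal twisted $h$-Yangian. We normalize their construction so that it is defined over $\CC[[h]]$, extend it to every invertible rational solution of the twisted or untwisted reflection equation, and classify all the resulting deformed modules. In particular, the category of restricted modules is isomorphic to the category of local deformed modules, and the infinitely many restrictedness conditions follow from the first two. We show by examples that neither locality nor the second of these conditions can be dropped.
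\end{abstract}

\maketitle

\section{Introduction}

Restricted modules for an affine Lie algebra are the same as modules for its affine vertex algebra. For the quantum affine vertex algebra $\Vc$ of Etingof and Kazhdan \cite{EK}, attached to the trigonometric $R$-matrix of type $A$, a correspondence of this kind was found by Ko\v{z}i\'c \cite{K} in terms of Li's $\phi$-coordinated modules \cite{Li2}. To reach Yangians and reflection algebras as well, Bagnoli and Ko\v{z}i\'c \cite{BK1,BK2} introduced \emph{deformed} modules, whose locality and associativity are twisted by a pair of maps $(\mu,\nu)$.

This paper concerns the main result of \cite{BK2}. Let $B(x)$ be the generator matrix of the generalized orthogonal twisted $h$-Yangian $\Xo$. Let $B_{[n]}$ be the product of $B_1(x_1),\ldots,B_n(x_n)$ with the usual transposed $R$-matrices inserted. A topologically free $\Xo$-module $W$ is called \emph{restricted} if
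\begin{equation}\label{restr}
B_{[n]}(x_1,\ldots,x_n)\in(\End\CC^N)^{\ot n}\ot\Hom\big(W,W((x_1,\ldots,x_n))_h\big)
\end{equation}
for all $n\geqslant1$. According to \cite[Thm. 5.4]{BK2}, every such module is a deformed $\phi$-coordinated $\Vc$-module. A converse is given there only for truncated modules \cite[Cor. 4.5]{BK2}. Later work treats the $h$-Yangian, with a converse under an additional condition on the module map \cite{BJK}, evaluation-type modules \cite{BK3}, and $\phi$-coordinated quasi modules which come from a double of the extended twisted $h$-Yangian \cite{BKZ}. To our knowledge, it has not been determined which deformed modules come from $\Xo$, or which $\Xo$-modules give deformed modules. We answer both questions.

The construction first needs a correction. No $\CC[[h]]$-module map satisfies the formula $Y_W(T^+_{[n]}(u)\vac,z)=B_{[n]}(ze^u)$ of \cite{BK2} unless $W=0$; see Remark \ref{defect}. We replace it by
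\begin{equation}\label{introY}
Y_W\big(T^+_{[n]}(u)\vac,z\big)=B_{[n]}(ze^u)\,K_{[n]}(ze^u)^{-1},
\end{equation}
where $K$ is a numerical solution of the reflection equation, and we change $(\mu,\nu)$ accordingly. A normalization of this shape, by constant $R$-matrices, occurs for a different reflection equation in \cite[Sect. 4]{BK3}; see also \cite[Rem. 5.3]{BK2}. Formula \eqref{introY} applies to the reflection algebra $\YK$ of any invertible rational solution $K$. This includes $\Xo$, its symplectic analogue and the untwisted reflection algebras.

We call a deformed module \emph{local} if the polynomials in its $\mu$-locality axiom can be chosen to be powers of $z_1-z_2$.

\begin{mthm}
Let $N\geqslant2$ and $c\in\CC$. Let $K$ be an invertible rational solution of the twisted or untwisted reflection equation, and let $(\mu,\nu)$ be the pair from Proposition \ref{pair}.
\begin{enumerate}
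\item Formula \eqref{introY} gives a bijection between all $(\mu,\nu)$-deformed $\phi$-coordinated $\Vc$-module structures on a topologically free $\CC[[h]]$-module $W$ and the matrices of fields $B\equiv K \bmod h$ on $W$ such that $B_{[2]}$ is meromorphic, has no pole along $x_1=x_2$ and satisfies the reflection equation as a meromorphic series.
\item This bijection restricts to an isomorphism between the categories of local deformed modules and of restricted $\YK$-modules.
\item Let $W$ be a topologically free $\YK$-module satisfying \eqref{restr} for $n=1$. Then $W$ corresponds to a deformed module if and only if it is restricted, and this holds if and only if it satisfies \eqref{restr} for $n=2$.
\item Some deformed modules do not come from any $\YK$-module, and some $\YK$-modules satisfy \eqref{restr} for $n=1$ but not for $n=2$.
\end{enumerate}
\end{mthm}

Section \ref{s2} fixes the notation. In Section \ref{s3}, we prove a divisibility lemma and use it to construct $(\mu,\nu)$ over $\CC[[h]]$. Assertion (1) is proved in Section \ref{s4}, where fields and meromorphic series are defined. Assertions (2) and (3) are proved in Section \ref{s5}, which also covers truncated modules. Section \ref{s6} contains the examples for (4).

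\section{Preliminaries}\label{s2}

\subsection{Trigonometric $R$-matrix}
Fix $N\geqslant2$ and put $E=\End\CC^N$. Tensor products of $\CC[[h]]$-modules are $h$-adically completed, and a subscript $h$ also denotes the $h$-adic completion. We use the $R$-matrix of \cite[Sect. 2.1]{BK2},
\begin{align*}
\R(x)={}&(1-e^{-h}x)\sum_i e_{ii}\ot e_{ii}+e^{-h/2}(1-x)\sum_{i\neq j}e_{ii}\ot e_{jj}\\
&+(1-e^{-h})\Big(x\sum_{i>j}e_{ij}\ot e_{ji}+\sum_{i<j}e_{ij}\ot e_{ji}\Big).
\end{align*}
With $P$ the flip and $t_i$ the transposition in the $i$-th factor, it satisfies
\begin{gather}
\R_{12}(x/y)\R_{13}(x)\R_{23}(y)=\R_{23}(y)\R_{13}(x)\R_{12}(x/y),\label{ybe}\\
\R_{12}(x)\R_{21}(1/x)=(1-e^{-h}x)(1-e^{-h}/x),\label{uni}\\
\R(x)\equiv1-x \bmod h,\qquad \R(1)=(1-e^{-h})P,\qquad \R(x)^{t_1t_2}=\R_{21}(x).\label{props}
\end{gather}
In particular, for each $k$ there is an $s$ such that $(1-x)^s\R(x)^{-1}$ is a polynomial modulo $h^k$. Let $R(x)\in E^{\ot2}\ot\CC(x)[[h]]$ be the normalized scalar multiple of $\R(x)$ from \cite[Sect. 2.1]{BK2}, with the constant $\psi$ of that paper included. We only need that
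\[
R(x)\equiv1\bmod h\qquad\text{and}\qquad R_{12}(x)R_{21}(1/x)=1 .
\]

Each label $i$ of a tensor factor $E$ comes with variables $x_i$ and $u_i$. The letters $I,J,L$ denote disjoint, possibly empty sequences of distinct labels, and $IJ$ is the concatenation. We write $[n]=(1,\ldots,n)$ and
\[
\R_{ij}=\R_{ij}(x_i/x_j),\qquad \R_{I,J}=\prod_{i\in I}^{\longrightarrow}\prod_{j\in J}^{\longleftarrow}\R_{ij}.
\]
The same product of the matrices $R_{ij}(e^{ah}x_i/x_j)$ is denoted by $R^{[a]}_{I,J}$, and $R_{I,J}=R^{[0]}_{I,J}$.

\subsection{Quantum affine vertex algebra $\Vc$}
Let $V$ be the topologically free $\CC[[h]]$-algebra with generators $t_{ij}^{(-r)}$, where $1\leqslant i,j\leqslant N$ and $r\geqslant1$, and relations
\begin{equation}\label{rtt}
\R_{12}(e^{u_1-u_2})T_1^+(u_1)T_2^+(u_2)=T_2^+(u_2)T_1^+(u_1)\R_{12}(e^{u_1-u_2}).
\end{equation}
Here $T^+(u)=1-h\,t(u)$ and $t(u)=\sum_{i,j,r} e_{ij}\ot t_{ij}^{(-r)}u^{r-1}$. Thus $V$ is the quotient of the completed free algebra by the smallest closed ideal which contains the relations and has a torsion-free quotient. Let $T_I=T_I(u)$ be the ordered product of the $T_i^+(u_i)$ with $i\in I$.

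By \cite[Thm. 2.3]{EK}, for every $c\in\CC$ the module $V$ carries a quantum vertex algebra structure $\Vc$. Its vacuum is the unit $\vac$, and
\[
Y(T_I,z)=T_I(u+z)\,T^*_I(u+z+hc/2)^{-1}.
\]
Here $T_I$ acts by left multiplication, and $T^*_I$ is the ordered product of the operators given by $T_i^*(u_i)T_J=(R^{[c/2]}_{i,J})^{-1}T_JR^{[-c/2]}_{i,J}$, with $x_l=e^{u_l}$ for all labels $l$.

A superscript $(a)$ indicates the $a$-th copy of $V$ in a tensor power. In formulas involving $z_1$ and $z_2$ we always put
\begin{equation}\label{subst}
x_i=z_1e^{u_i}\quad(i\in I),\qquad x_j=z_2e^{u_j}\quad(j\in J)
\end{equation}
and expand in the variables $u$. The formulas for $Y$ and $T^*$ give
\begin{equation}\label{Yrho}
Y(z_0)\Big(T_I^{(1)}(R^{[c]}_{I,J})^{-1}T_J^{(2)}R_{I,J}\big|_{z_1=z_2e^{z_0}}\Big)=T_I(u+z_0)\,T_J(u).
\end{equation}
The multiplicative form $\Sh=\Sh(z_1/z_2)$ of the braiding of $\Vc$ is determined by
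\begin{equation}\label{Shat}
\Sh\Big(R_{I,J}^{-1}T_J^{(2)}R^{[-c]}_{I,J}T_I^{(1)}\Big)=T_I^{(1)}(R^{[c]}_{I,J})^{-1}T_J^{(2)}R_{I,J};
\end{equation}
see \cite[Lemma 2.6]{K} or \cite[Lemma 2.3]{BK2}.

\subsection{Reflection algebras}
We treat two cases at once:
\[
\begin{array}{lll}
\text{twisted:}& Q(x)=-x\,\R(1/x)^{t_1},&\quad \Rp(x)=\R(x);\\[2pt]
\text{untwisted:}& Q(x)=\R_{21}(x),&\quad \Rp(x)=\R_{21}(x).
\end{array}
\]
In both, $Q(x)$ is a polynomial congruent to $1-x$ modulo $h$, and $\Rp$ satisfies \eqref{ybe} and \eqref{uni}. Define $\Rp_{ij}$ and $\Rp_{I,J}$ as for $\R$, and put
\[
Q_{ij}=Q_{ij}(x_ix_j),\qquad Q_{I,J}=\prod_{i\in I}^{\longrightarrow}\prod_{j\in J}^{\longrightarrow}Q_{ij}.
\]
Then $Q_{I,JL}=Q_{I,J}Q_{I,L}$ and $Q_{IJ,L}=Q_{I,L}Q_{J,L}$. We also have the consistency conditions of Freidel and Maillet \cite{FM},
\begin{equation}\label{QQ}
\R_{J,L}\,Q_{I,JL}=Q_{I,LJ}\,\R_{J,L},\qquad \Rp_{I,J}\,Q_{IJ,L}=Q_{JI,L}\,\Rp_{I,J}.
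\end{equation}
It suffices to check them for $I=(1)$, $J=(2)$, $L=(3)$. In the untwisted case, both are instances of \eqref{ybe}. In the twisted case, the first is the $t_1$-transpose of \eqref{ybe} with spectral parameters $1/x_1,x_2,x_3$, and the second follows from the first because $Q_{ij}=Q_{ji}$.

For a matrix $B(x)$, write $B_i=B_i(x_i)$ and define $B_I$ by $B_\emptyset=1$ and $B_{iJ}=B_iQ_{i,J}B_J$. Then $B_{IJ}=B_IQ_{I,J}B_J$. For example, $B_{12}=B_1Q_{12}B_2$ and $B_{21}=B_2Q_{21}B_1$. The \emph{reflection equation} is
\begin{equation}\label{RE}
\R_{12}\,B_{12}=B_{21}\,\Rp_{12}.
\end{equation}
Since $B_{IabJ}=B_IQ_{I,abJ}B_{ab}Q_{ab,J}B_J$, equations \eqref{QQ} and \eqref{RE} imply
\begin{equation}\label{exch}
\R_{ab}\,B_{IabJ}=B_{IbaJ}\,\Rp_{ab}\qquad\text{and hence}\qquad \R_{I,J}\,B_{IJ}=B_{JI}\,\Rp_{I,J}.
\end{equation}

Fix an invertible solution $K(x)\in E\ot\CC(x)[[h]]$ of \eqref{RE}. Let $\YK$ be the $h$-adically completed algebra with generators $b_{ij}^{(r)}$, $r\in\mathbb{Z}$, and relations \eqref{RE} for
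\[
B(x)=K(x)+h\,b(x),\qquad b(x)=\sum_{i,j,r}e_{ij}\ot b_{ij}^{(r)}x^{-r},
\]
where $K(x)$ is expanded at $x=0$. A $\YK$-module is \emph{restricted} if it is topologically free and satisfies \eqref{restr} for all $n$. In the twisted case, $K=1$ gives the algebra $\Xo$ and the restricted modules of \cite{BK2}. For even $N$, the solution $K=\sum_{i=1}^{N/2}(e^{h/2}e_{2i-1,2i}-e_{2i,2i-1})$ gives the symplectic analogue; see \cite[Sect. 3]{MRS} for both solutions.

Let $\Oc_n$ be the ring generated by $\CC(x_1),\ldots,\CC(x_n)$ and all $(1-x_ix_j)^{-1}$. It embeds in $\CC((x_1,\ldots,x_n))=\CC[[x_1,\ldots,x_n]][x_1^{-1},\ldots,x_n^{-1}]$, and $K_{[n]}$ is invertible over $\Oc_n[[h]]$. The linear map $X\ot X'\mapsto XQ_{I,J}X'$, where $X$ acts on the factors $I$ and $X'$ on the factors $J$, will be called \emph{insertion} of $Q_{I,J}$. It is invertible, since modulo $h$ it is the scalar $\prod_{i\in I,j\in J}(1-x_ix_j)$. Thus the entries of $B_{[n]}$ and of $B_1\cdots B_n$ are $\Oc_n[[h]]$-linear combinations of each other.

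\section{Normalized compatible pairs over $\Vc$}\label{s3}

The generators of $V$ are obtained from $T^+(u)$ by dividing by $h$. A map prescribed on the series $T_I$ therefore has to satisfy a divisibility condition.

\begin{lem}\label{univ}
Let $M$ be a topologically free $\CC[[h]]$-module. Let $F_{[n]}\in E^{\ot n}\ot M[[u_1,\ldots,u_n]]$ for $n\geqslant0$, and define $F_I$ by relabelling. A $\CC[[h]]$-module map $V\to M$ with $T_I\mapsto F_I$ exists if and only if, for all $I,J,a,b$,
\begin{gather}
\R_{ab}(e^{u_a-u_b})\,F_{IabJ}=F_{IbaJ}\,\R_{ab}(e^{u_a-u_b}),\label{ca}\\
\sum_{S\subseteq I}(-1)^{|S|}F_S\equiv0\mod h^{|I|},\label{cb}
\end{gather}
where $S$ runs over the subsequences of $I$. The map is unique. The same holds for maps on $V\ot V$ prescribed on $T_I^{(1)}T_J^{(2)}$, with \eqref{ca} imposed within each of the two sequences and \eqref{cb} imposed on $IJ$.
\end{lem}

\begin{proof}
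We have $h^nt_1(u_1)\cdots t_n(u_n)=\sum_{S\subseteq[n]}(-1)^{|S|}T_S$. Together with \eqref{rtt}, this gives necessity and uniqueness. Conversely, by \eqref{cb} we can define a map on the completed free algebra by
\[
t_1(u_1)\cdots t_n(u_n)\mapsto h^{-n}\sum_{S\subseteq[n]}(-1)^{|S|}F_S .
\]
By inclusion--exclusion, it sends $T_I$ to $F_I$. Its kernel is closed and has a torsion-free quotient. Hence, by \eqref{ca}, the kernel contains the defining ideal of $V$. For $V\ot V$, apply this argument in each factor.
\end{proof}

\begin{rem}\label{defect}
For the formula in \cite[Thms. 4.3, 5.4]{BK2}, condition \eqref{cb} with $|I|=2$ reads
\[
1-B_1-B_2+B_1\R(1/x_1x_2)^{t_1}B_2\equiv0\mod h^2,\qquad x_i=ze^{u_i}.
\]
Modulo $h$, the left side equals $-1/x_1x_2$, so the condition fails for $W\neq0$. Rescaling does not help. If $\R(1/x_1x_2)^{t_1}$ is replaced by a scalar multiple $\widetilde Q\equiv1\bmod h$, the left side is congruent to $\widetilde Q-1$ modulo $h^2$, and $\widetilde Q$ has off-diagonal entries of order exactly $h$.
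\end{rem}

The next lemma shows that dividing by $K_I$ restores \eqref{cb}. Alternating sums of this type go back to Drinfeld \cite[Sect. 7]{D}; for their behaviour under conjugation by $R$-matrices, compare \cite{GH}. For $S\subseteq[n]$, let $E_S\subseteq E^{\ot n}$ be the subalgebra supported on the factors in $S$.

\begin{lem}\label{div}
Let $A$ be an algebra over a commutative $\CC[[h]]$-algebra $\Lambda$. For $s=1,\ldots,r$, let $S_s\subseteq[n]$ have one or two elements, let $Z^s\in E_{S_s}\ot\Lambda$ be invertible, and let
\[
X^s\in Z^s+h^{|S_s|}E_{S_s}\ot A .
\]
Assume that $Z^s$ is scalar modulo $h$ whenever $|S_s|=2$. For $I\subseteq[n]$, let $X_I$ and $Z_I$ be the ordered products of those $X^s$ and $Z^s$, respectively, for which $S_s\subseteq I$. Then
\[
\sum_{I\subseteq[n]}(-1)^{|I|}X_IZ_I^{-1}\in h^nE^{\ot n}\ot A .
\]
\end{lem}

\begin{proof}
Call a family $(F_I)_{I\subseteq[n]}$ \emph{admissible} if $F_I=\sum_{S\subseteq I}h^{|S|}f_S$ for some $f_S\in E_S\ot A$ independent of $I$. Its alternating sum is then $(-h)^nf_{[n]}$. So it suffices to prove that $(X_IZ_I^{-1})$ is admissible. We use three observations.

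First, termwise products of admissible families are admissible, as $|S\cup S'|\leqslant|S|+|S'|$. Second, the family equal to $X^s(Z^s)^{-1}$ for $I\supseteq S_s$ and to $1$ otherwise is admissible.

Third, an admissible family stays admissible if its members with $I\supseteq S_s$ are conjugated by $Z^s$. Indeed, for each $S$ this adds the term
\[
h^{|S|}\big(Z^sf_S(Z^s)^{-1}-f_S\big)\in E_{S\cup S_s}\ot A
\]
to the members with $I\supseteq S\cup S_s$. We need this term to be divisible by $h^{|S\cup S_s|}$. It is zero if $S\cap S_s=\emptyset$, and there is nothing to check if $S_s\subseteq S$. Otherwise $|S_s|=2$ and $|S\cup S_s|=|S|+1$, and the bracket is divisible by $h$ because $Z^s$ is scalar modulo $h$.

The lemma follows by induction on $r$ from $X^1X'(Z^1Z')^{-1}=X^1(Z^1)^{-1}\cdot Z^1(X'Z'^{-1})(Z^1)^{-1}$.
\end{proof}

\begin{pro}\label{three}
There are unique $\CC(z_1,z_2)[[h]]$-linear operators $\sigma,\rho,\gamma$ on $V\ot V\ot\CC(z_1,z_2)[[h]]$ such that
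\begin{align*}
\sigma\big(T_I^{(1)}T_J^{(2)}\big)&=\R_{I,J}\,T_I^{(1)}T_J^{(2)}\,\R_{I,J}^{-1},\\
\rho\big(T_I^{(1)}T_J^{(2)}\big)&=T_I^{(1)}(R_{I,J}^{[c]})^{-1}T_J^{(2)}R_{I,J},\\
\gamma\big(T_I^{(1)}T_J^{(2)}\big)&=T_I^{(1)}K_I\,Q_{I,J}\,T_J^{(2)}K_J\,K_{IJ}^{-1}.
\end{align*}
They are invertible. In the variables $z_1,z_2$, the operators $\gamma^{\pm1}$ are defined over $\Oc_2[[h]]$, and $\sigma$ is defined over $\Oc_2[(z_1-z_2)^{-1}][[h]]$.
\end{pro}

\begin{proof}
We apply Lemma \ref{univ}. Let $a,b$ be adjacent labels in $I$ or in $J$, and move $\R_{ab}$ from left to right through each right side. By \eqref{ybe} and \eqref{rtt}, it passes through the products of $T$'s, the products of $R$-matrices and their inverses, interchanging $a$ and $b$. In the formula for $\gamma$, it turns into $\Rp_{ab}$ on passing $K_I$ or $K_J$, and back into $\R_{ab}$ on passing $K_{IJ}^{-1}$, by \eqref{exch}. It passes $Q_{I,J}$ by \eqref{QQ}. This proves \eqref{ca}.

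Each right side has the form $XZ^{-1}$ of Lemma \ref{div}, with $Z$ equal to $\R_{I,J}$, $R_{I,J}^{-1}$ and $K_{IJ}$, respectively. Here a factor $T_i^+$ of $X$ corresponds to the factor $1$ of $Z$, and for $\rho$ we use $R(e^{hc}x)\equiv R(x)\bmod h^2$. This proves \eqref{cb}, over the rings stated.

In this application of Lemma \ref{div}, we may take for $A$ the free algebra on the entries of the matrices $t_i(u_i)$. Thus the image of $\prod_{i\in IJ}t_i(u_i)$ is a polynomial in these entries with no negative powers of $h$. Its part of top degree $|IJ|$ comes only from the term $S=IJ$ of the alternating sum, and this part is congruent to $\prod_{i\in IJ}t_i(u_i)$ modulo $h$. Hence, modulo $h$, each operator is the identity plus a map which lowers the filtration by the number of generators. It is therefore bijective modulo $h$, and so bijective.
\end{proof}

For such an operator $\alpha$, let $\alpha_{21}$ be obtained by interchanging the two copies of $V$ together with $z_1$ and $z_2$. Define
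\[
\mu=\gamma\,\sigma\,\gamma_{21}^{-1},\qquad \nu=\rho\,\gamma^{-1},\qquad Y^\nu(z_0,z_2)=Y(z_0)\circ\nu\big|_{z_1=z_2e^{z_0}}.
\]
Attach the sequences $I,J,L$ to the first, second and third copy of $V$ and to $z_1,z_2,z_3$, respectively, in whatever order they are written. Put $\Ts_I=T_IK_I$ and $\Ts_{I|J}=\Ts_IQ_{I,J}\Ts_J$. Then
\[
\Ts_{I|J}=\gamma\big(T_I^{(1)}T_J^{(2)}\big)K_{IJ},\qquad \Ts_{J|I}=\gamma_{21}\big(T_I^{(1)}T_J^{(2)}\big)K_{JI}.
\]
By \eqref{exch} for $K$ and by \eqref{Yrho}, we get
\begin{align}
\mu(\Ts_{J|I})&=\R_{I,J}\,\Ts_{I|J}\,(\Rp_{I,J})^{-1},\label{mu}\\
Y^\nu(z_0,z_2)(\Ts_{I|J})&=T_I(u+z_0)\,T_J(u)\,K_{IJ}\big|_{z_1=z_2e^{z_0}}.\label{nu}
\end{align}

\begin{pro}\label{pair}
The pair $(\mu,\nu)$ is compatible, in the sense that $\nu$ is invertible and
\[
\mu\,\mu_{21}=1,\qquad \mu_{12}\,\mu_{13}\,\mu_{23}=\mu_{23}\,\mu_{13}\,\mu_{12},\qquad \nu\,\mu\,\nu_{21}^{-1}=\Sh,
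\]
where $\mu_{ab}$ depends on $(z_a,z_b)$.
\end{pro}

\begin{proof}
By \eqref{uni}, the product $\R_{J,I}\R_{I,J}$ is scalar. Hence $\sigma\sigma_{21}=1$, and so $\mu\mu_{21}=1$.

For the second identity, put
\[
\Ts_{I|J|L}=\Ts_{I|J}\,Q_{IJ,L}\,\Ts_L=\Ts_I\,Q_{I,JL}\,\Ts_{J|L}.
\]
By \eqref{QQ}, formula \eqref{mu} remains valid for any two adjacent sequences in such a triple. Therefore
\[
\mu_{12}\mu_{13}\mu_{23}(\Ts_{L|J|I})=\R_{J,L}\R_{I,L}\R_{I,J}\,\Ts_{I|J|L}\,(\Rp_{J,L}\Rp_{I,L}\Rp_{I,J})^{-1}.
\]
The opposite product gives the same expression with both triple products reversed, and the two agree by \eqref{ybe}. This suffices, since $\Ts_{L|J|I}$ is obtained from $T_I^{(1)}T_J^{(2)}T_L^{(3)}$ by an invertible linear transformation of the entries.

Finally, $\nu\mu\nu_{21}^{-1}=\rho\sigma\rho_{21}^{-1}$. The unitarity of $R$ gives $\rho_{21}(T_I^{(1)}T_J^{(2)})=T_J^{(2)}R^{[-c]}_{I,J}T_I^{(1)}R_{I,J}^{-1}$. By \eqref{Shat}, both $\Sh\rho_{21}$ and $\rho\sigma$ send $T_I^{(1)}T_J^{(2)}$ to $R_{I,J}T_I^{(1)}(R^{[c]}_{I,J})^{-1}T_J^{(2)}$.
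\end{proof}

\begin{rem}
In the variables $z=z_1/z_2$ and $x=z_2$, these are the identities of \cite[Defs. 3.1, 3.6]{BK2}. In the twisted case, one recovers the formulas for $\mu$ and $Y^\nu$ in that paper by erasing $K_I$, $K_J$, $K_{IJ}$ from \eqref{mu}, \eqref{nu} and the scalar $-x$ from $Q(x)$. The definitions in \cite{BK2} also contain a singularity constraint, whose purpose is to give a meaning to the left side of \eqref{ax3} below. We do not impose it. As in \cite[Sect. 4]{BK3}, we expand in $\CC((z_1))((z_2))[[h]]$, and then that expression is always defined.
\end{rem}

\section{Classification of deformed $\phi$-coordinated $\Vc$-modules}\label{s4}

Let $W$ be a topologically free $\CC[[h]]$-module. Put $W_k=W/h^kW$ and
\[
\Hc_n=\Hom\big(W,W((x_1,\ldots,x_n))_h\big).
\]
The module $\Hc_n$ is topologically free. Elements of $\Hc_1$ are called \emph{fields}. The following is \cite[Def. 5.1]{BK2}, with the term ``local'' added.

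\begin{defn}
A \emph{$(\mu,\nu)$-deformed $\phi$-coordinated $\Vc$-module}, or briefly a \emph{deformed module}, is such a $W$ with a $\CC[[h]]$-module map $Y_W(\cdot,z)\colon V\to\Hc_1$ subject to the following conditions. We have $Y_W(\vac,z)=1$. For all $a,b\in V$ and $k\geqslant1$, there are nonzero $p,q\in\CC[z_1,z_2]$ such that, modulo $h^k$ and for all $w\in W$,
\begin{gather}
p\,Y_W(a,z_1)Y_W(b,z_2)w\in W_k((z_1,z_2)),\label{ax1}\\
\big(p\,Y_W(a,z_1)Y_W(b,z_2)w\big)\big|_{z_1=z_2e^{z_0}}=p(z_2e^{z_0},z_2)\,Y_W\big(Y^\nu(z_0,z_2)(a\ot b),z_2\big)w,\label{ax2}\\
q\,Y_W(z_1)\big(1\ot Y_W(z_2)\big)\big(\mu(a\ot b)\ot w\big)=q\,Y_W(b,z_2)Y_W(a,z_1)w.\label{ax3}
\end{gather}
The scalar coefficients are expanded in $\CC((z_2))((z_0))$ in \eqref{ax2} and in $\CC((z_1))((z_2))$ in \eqref{ax3}. The module is \emph{local} if $q$ can always be chosen to be a power of $z_1-z_2$.
\end{defn}

Local modules are related to general ones as $\phi$-coordinated modules are to quasi modules in \cite{Li2}. Morphisms are $\CC[[h]]$-module maps which commute with all $Y_W(a,z)$.

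A product of $n$ fields lies in $\Hom(W,W((x_1))\cdots((x_n))_h)$, which is a module over $\CC(x_1,\ldots,x_n)[[h]]$. Let $F$ belong to this space, for some order of the variables. A nonzero polynomial $p$ is a \emph{denominator of $F$ modulo $h^k$} if $pF$ maps $W_k$ into $W_k((x_1,\ldots,x_n))$. We call $F$ \emph{meromorphic} if it has a denominator modulo every $h^k$, and \emph{regular} if these can be chosen with $p(z,\ldots,z)\neq0$. For meromorphic $F$ and $G$, possibly with different orders of the variables, we write $F\sim G$ if for each $k$ there is a nonzero polynomial $q$ with $qF\equiv qG\bmod h^k$. Any common denominator then serves as $q$, because $W_k((x_1,\ldots,x_n))$ is torsion-free over the polynomial ring. For matrices and for power series in $u$, these notions are applied to each coefficient.

Modulo $h^k$, we substitute into $F$ by substituting into the fraction $(pF)/p$. The result does not depend on $p$. If $F$ is regular, then $F(ze^{u_1},\ldots,ze^{u_n})\in\Hc_1[[u_1,\ldots,u_n]]$ is defined, since $p(ze^{u_1},\ldots,ze^{u_n})$ is invertible in $\CC(z)[[u_1,\ldots,u_n]]$. If $F$ is meromorphic and $n=2$, then $F(ze^{z_0},z)$ is defined, and it is a Laurent series in $z_0$ modulo each $h^k$.

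\begin{lem}\label{nopole}
Suppose that $F(x_1,x_2)$ is meromorphic and that $F(ze^{z_0},z)$ has no negative powers of $z_0$. If $(x_1-x_2)^sp$ is a denominator of $F$ modulo $h^k$, where $p$ is a polynomial, then so is $p$. In particular, $F$ is regular.
\end{lem}

\begin{proof}
Let $s>0$, $w\in W_k$ and $G=(x_1-x_2)^spFw\in W_k((x_1,x_2))$. By assumption, $G(ze^{z_0},z)$ is divisible by $z_0$, so $G(z,z)=0$. Hence $G=(x_1-x_2)G'$ with $G'\in W_k((x_1,x_2))$. Multiplication by $x_1-x_2$ is injective on iterated Laurent series, so $(x_1-x_2)^{s-1}pFw=G'$. Now use induction on $s$.
\end{proof}

The next lemma passes from two fields to any number of fields. The device of moving fields to the right is taken from Li's work on compatible fields \cite{Li1}. By itself it introduces poles along the diagonals, which we then remove.

\begin{lem}\label{many}
Let $B\in E\ot\Hc_1$. Suppose that $B_{12}$ is meromorphic and $\R_{12}B_{12}\sim B_{21}\Rp_{12}$. Let $p$ be a symmetric denominator of $B_{12}$ modulo $h^k$, and let $p_I$ be the product of the $p(x_i,x_j)$ over all unordered pairs in $I$. Then $p_I$ is a denominator of $B_I$ modulo $h^k$, and the series $p_IB_I$ satisfy the relations \eqref{exch} modulo $h^k$.
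\end{lem}

\begin{proof}
We work modulo $h^k$. We have $p\,\R_{12}B_{12}=p\,B_{21}\Rp_{12}$, so the derivation of \eqref{exch} gives the last assertion. Now multiply this equality by $(x_1-x_2)^s\R_{12}^{-1}$, which is a Laurent polynomial for large $s$, and undo the insertion of $Q_{12}$. For any entries $a,b$ of $B$, we obtain a finite sum
\begin{equation}\label{swap}
(x-y)^sp(x,y)\,a(x)b(y)=\sum_r f_r(x,y)\,p(x,y)\,b_r(y)a_r(x),
\end{equation}
where $a_r,b_r$ are entries of $B$ and $f_r\in\CC((x,y))$. On iterated Laurent series, multiplication by $f_r$ is given by the same finite sums for every order of the variables. It also preserves the property that the exponents of a given variable are bounded below.

Let $a_1,\ldots,a_n$ be entries of $B$, let $w\in W_k$ and put
\[
F=p_{[n]}\,a_1(x_1)\cdots a_n(x_n)w,\qquad \Delta=\prod_{i<j}(x_i-x_j)^s,\qquad \Delta_{ij}=\Delta/(x_i-x_j)^s .
\]
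We must show that $F\in W_k((x_1,\ldots,x_n))$. We first show this for $\Delta_{ij}F$, for each $i<j$.

For $l\neq i,j$, use \eqref{swap} to move the field in the variable $x_l$ to the right end. This does not involve the pair $\{i,j\}$, and it shows that the exponents of $x_l$ in $\Delta_{ij}F$ are bounded below. For the remaining two variables, move the field in $x_j$ to the right end, and then move the field in $x_i$ to the place just before it. Each pair other than $\{i,j\}$ is interchanged at most once, and $\{i,j\}$ is not interchanged. The last two fields, multiplied by $p(x_i,x_j)$, send $w$ into $W_k((x_i,x_j))$. So the exponents of $x_i$ and $x_j$ are bounded below as well.

Thus $\Delta F$ lies in $W_k((x_1,\ldots,x_n))$ and is divisible there by each $(x_i-x_j)^s$. After multiplication by one monomial, its homogeneous components are polynomials with coefficients in the vector space $W_k$. By unique factorization, each of them is divisible by $\Delta$. Hence $\Delta F=\Delta F'$ with $F'\in W_k((x_1,\ldots,x_n))$. Multiplication by $\Delta$ is injective on $W_k((x_1))\cdots((x_n))$, so $F=F'$.
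\end{proof}

\begin{thm}\label{class}
The assignment $Y_W\mapsto B(x)=Y_W(T^+(0),x)K(x)$ is a bijection from the deformed module structures on $W$ onto the set of all $B\in K+hE\ot\Hc_1$ such that
\begin{equation}\label{cond}
B_{12}\text{ is regular}\qquad\text{and}\qquad \R_{12}B_{12}\sim B_{21}\Rp_{12}.
\end{equation}
Its inverse is given by
\begin{equation}\label{YW}
Y_W(T_I,z)=B_IK_I^{-1}\big|_{x_i=ze^{u_i}}.
\end{equation}
A $\CC[[h]]$-module map between two deformed modules is a morphism if and only if it intertwines the matrices $B$.
\end{thm}

\begin{proof}
We begin by rewriting the axioms. Given a map $Y_W\colon V\to\Hc_1$ with $Y_W(\vac,z)=1$, put $\Bc_I(z)=Y_W(T_I,z)K_I(ze^u)$. We claim that \eqref{ax1}--\eqref{ax3} are equivalent to the following conditions for all $I,J$:
\begin{gather}
\Bc_I(z_1)Q_{I,J}\Bc_J(z_2)\text{ is meromorphic},\label{M}\\
\Bc_I(z_1)Q_{I,J}\Bc_J(z_2)\big|_{z_1=z_2e^{z_0}}=\Bc_{IJ}(z_2)\big|_{u_i\mapsto u_i+z_0\ (i\in I)},\label{A}\\
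\R_{I,J}\,\Bc_I(z_1)Q_{I,J}\Bc_J(z_2)\sim\Bc_J(z_2)Q_{J,I}\Bc_I(z_1)\,\Rp_{I,J}.\label{L}
\end{gather}
Indeed, the axioms say that $Y_W(a,z_1)Y_W(b,z_2)$ is meromorphic, prescribe its value at $z_1=z_2e^{z_0}$, and assert a relation $\sim$. These statements extend $\Oc_2[[h]]$-linearly in $a\ot b$. Applied to $\Ts_{I|J}$ and $\Ts_{J|I}$, they become \eqref{M}--\eqref{L}, by \eqref{mu} and \eqref{nu}. Conversely, undoing the insertions gives the axioms for the coefficients of $T_I^{(1)}T_J^{(2)}$. Since $W$ is torsion-free, an axiom for $h^da\ot b$ modulo $h^{k+d}$ implies the same axiom for $a\ot b$ modulo $h^k$. So the axioms hold for all monomials in the generators, and these span $V$ modulo $h^k$. This proves the claim.

Now let $Y_W$ be a deformed module structure. Then $B\equiv K\bmod h$, as $T^+\equiv1\bmod h$. Take $I=(1)$, $J=(2)$ and $u_1=u_2=0$. By \eqref{M}, \eqref{A} and Lemma \ref{nopole}, the series $B_{12}$ is regular, and \eqref{L} is the second condition in \eqref{cond}. Moreover, \eqref{A} with $I=(1)$ and $u_1=0$ expresses $\Bc_{1J}$, with $z_0$ in place of $u_1$, through $B$ and $\Bc_J$. By induction on $|J|$, the matrix $B$ determines $Y_W$.

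Conversely, let $B\in K+hE\ot\Hc_1$ satisfy \eqref{cond}. For each $k$, choose a denominator $p$ of $B_{12}$ with $p(z,z)\neq0$. Replacing it by $p(x,y)p(y,x)$, we may assume that it is symmetric. By Lemma \ref{many}, every $B_I$ is regular, so the right side of \eqref{YW} is defined. We apply Lemma \ref{univ} with $M=\Hc_1$. Condition \eqref{ca} follows from \eqref{exch} for $p_IB_I$ and for $K_I$.

For \eqref{cb}, use Lemma \ref{div} with $\Lambda=\Oc_n[[h]]$, $X_I=B_I$ and $Z_I=K_I$, where $A$ is the free $\Lambda$-algebra on the entries of $b(x_1),\ldots,b(x_n)$. It shows that $\sum_{I\subseteq[n]}(-1)^{|I|}B_IK_I^{-1}$ is a combination, with coefficients in $h^n\Lambda$, of products of entries of $b(x_{i_1}),\ldots,b(x_{i_r})$ with $i_1<\cdots<i_r$. Thus this regular series vanishes on $W$ modulo $h^n$, and so does its value at $x_i=ze^{u_i}$. Hence \eqref{YW} defines a map $Y_W\colon V\to\Hc_1$ with $Y_W(\vac,z)=1$ and $\Bc_I(z)=B_I(ze^u)$.

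It remains to verify \eqref{M}--\eqref{L}. Modulo $h^k$, apply \eqref{subst} to
\[
p_{IJ}B_{IJ}=\prod_{i\in I,\,j\in J}p(x_i,x_j)\cdot(p_IB_I)\,Q_{I,J}\,(p_JB_J).
\]
This is allowed by Lemma \ref{many}. Indicating the substitution by a vertical bar, we obtain
\begin{equation}\label{key}
(p_{IJ}B_{IJ})\big|=p_{IJ}\big|\cdot\Bc_I(z_1)Q_{I,J}\Bc_J(z_2).
\end{equation}
The coefficients of the left side map $W_k$ into $W_k((z_1,z_2))$. The constant term of $p_{IJ}|$ with respect to $u$ is a polynomial which does not vanish identically on $z_1=z_2$. Hence $\Bc_I(z_1)Q_{I,J}\Bc_J(z_2)$ is regular, which gives \eqref{M}. Setting $z_1=z_2e^{z_0}$ in \eqref{key} gives \eqref{A}. Finally, \eqref{L} follows from \eqref{key} and $\R_{I,J}\,p_{IJ}B_{IJ}=p_{JI}B_{JI}\,\Rp_{I,J}$, as $p_{IJ}=p_{JI}$.

The assertion about morphisms follows from the definition of $B$ and from \eqref{YW}, using a common denominator for the two modules.
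\end{proof}

\begin{kor}
Up to isomorphism, the category of deformed modules does not depend on the level $c$.
\end{kor}

\section{Restricted modules as local deformed $\phi$-coordinated $\Vc$-modules}\label{s5}

We now compare \eqref{cond} with the defining relations of $\YK$. The main tool is the equality
\begin{equation}\label{cap}
W_k((x_1))((x_2))\cap W_k((x_2))((x_1))=W_k((x_1,x_2)).
\end{equation}

\begin{thm}\label{iso}
For $B\in K+hE\ot\Hc_1$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $B$ defines a restricted $\YK$-module structure on $W$.
\item[(b)] $B$ satisfies \eqref{RE}, and $B_{12}\in E^{\ot2}\ot\Hc_2$.
\item[(c)] $B$ satisfies \eqref{RE} and corresponds to a deformed module.
\item[(d)] $B$ corresponds to a local deformed module.
\end{enumerate}
Consequently, \eqref{YW} defines an isomorphism between the category of restricted $\YK$-modules and the category of local deformed modules. In every local deformed module, \eqref{ax1} and \eqref{ax2} hold with $p=1$.
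\end{thm}

\begin{proof}
Clearly (a) implies (b), and the converse is Lemma \ref{many} with $p=1$.

Assume (b). Then \eqref{cond} holds, so Theorem \ref{class} gives (c). Moreover, \eqref{key} holds with $p=1$. By the reduction to monomials used in that theorem, $Y_W(a,z_1)Y_W(b,z_2)\in\Hc_2$ for all $a,b\in V$. Hence \eqref{ax1} and \eqref{ax2} hold with $p=1$. By Proposition \ref{three}, the map $\mu$ is defined over $\Oc_2[(z_1-z_2)^{-1}][[h]]$. So, modulo $h^k$, a power of $z_1-z_2$ is a common denominator of the two series compared in \eqref{ax3}, and it can serve as $q$. This proves (d).

Assume (c). Modulo $h^k$, the two sides of \eqref{RE} take values in the two spaces on the left of \eqref{cap}. Hence $\R_{12}B_{12}\in E^{\ot2}\ot\Hc_2$, and a power of $x_1-x_2$ is a denominator of $B_{12}$ modulo $h^k$. Since $B_{12}$ is regular by Theorem \ref{class}, Lemma \ref{nopole} shows that $1$ is a denominator. This is (b).

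Assume (d). By \eqref{ax3} and \eqref{cap}, a power of $z_1-z_2$ is a denominator of $Y_W(b,z_2)Y_W(a,z_1)$ modulo $h^k$, for any $a,b\in V$. Thus a power of $x_1-x_2$ is a denominator of $B_{12}$ modulo $h^k$, and as before $B_{12}\in E^{\ot2}\ot\Hc_2$. The relation $\sim$ in \eqref{cond} is then an equality, so (b) holds.

The statement about categories now follows from Theorem \ref{class}.
\end{proof}

For $K=1$ in the twisted case, the implication (a)$\Rightarrow$(c) is the normalized form of \cite[Thm. 5.4]{BK2}. The truncated results of that paper can be treated in the same way. Recall from \cite[Def. 4.1]{BK2} that a \emph{truncated} deformed module is given by a map $Y_W(\cdot,z)\colon V\to\Hom(W,W[[z^{-1}]])$ with $Y_W(\vac,z)=1$ which satisfies \eqref{ax2} and \eqref{ax3} with $p=q=1$, the expansions being taken in $z_1^{-1},z_2^{-1}$ in place of $z_1,z_2$.

\begin{kor}
Suppose that $K$ does not depend on $x$. Then \eqref{YW} identifies truncated deformed modules with the topologically free $\YK$-modules on which $b_{ij}^{(r)}=0$ for all $r<0$.
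\end{kor}

\begin{proof}
The ring $\Oc_n$ also embeds in $\CC((x_1^{-1},\ldots,x_n^{-1}))$, so the proofs in Section \ref{s4} apply unchanged to Laurent series in the inverse variables. If $B(x)$ has no positive powers of $x$, then $1$ is a denominator of $B_{12}$, and \eqref{cond} is equivalent to \eqref{RE}. In that case $B_IK_I^{-1}$ has no positive powers either. Indeed, in this quotient $Q_{ij}$ may be replaced by $Q_{ij}/(1-x_ix_j)$, which is an invertible power series in $(x_ix_j)^{-1}$. Finally, when $Y_W$ has no positive powers, the two sides of each axiom lie, modulo $h^k$, in one space of iterated Laurent series. So $p$ and $q$ can be cancelled.
\end{proof}

\section{Two counterexamples}\label{s6}

By analogy with affine Lie algebras, one might expect all deformed modules to correspond to all $\YK$-modules on which the entries of $B(x)$ are fields. Theorem \ref{iso} says that the intersection of these two classes consists of the restricted modules. We show that, for every $N$ and $K$, neither class contains the other.

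\begin{pro}
For every nonzero polynomial $p(x_1,x_2)$, there is a deformed module on which $p\,\R_{12}B_{12}\neq p\,B_{21}\Rp_{12}$. In particular, some deformed modules do not come from $\YK$-modules.
\end{pro}

\begin{proof}
Choose $\lambda\in\CC\setminus\{0,1\}$ with $p(\lambda y,y)\neq0$, and expand
\[
f(x,y)=\frac1{(x-\lambda y)(y-\lambda x)}=\sum_{r\geqslant0}f_r\,x^{-r-2}y^r .
\]
On $W=\CC[\xi_0,\xi_1,\ldots][[h]]$, consider the fields
\[
\alpha^+(x)=\sum_{r\geqslant0}\xi_rx^r,\qquad \alpha^-(x)=\sum_{r\geqslant0}f_r\,x^{-r-2}\frac{\partial}{\partial\xi_r},\qquad \Phi(x)=e^{h\alpha^+(x)}e^{h\alpha^-(x)}.
\]
Since $[\alpha^-(x),\alpha^+(y)]=f(x,y)$, we have
\[
\Phi(x)\Phi(y)=e^{h^2f(x,y)}\cdot e^{h\alpha^+(x)+h\alpha^+(y)}e^{h\alpha^-(x)+h\alpha^-(y)}.
\]
The operator after the dot is symmetric in $x,y$ and belongs to $\Hc_2$. The rational function $f$ is symmetric and has no pole along $x=y$. Hence $B(x)=\Phi(x)K(x)$ satisfies \eqref{cond} and defines a deformed module.

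Suppose that $p\,\R_{12}B_{12}=p\,B_{21}\Rp_{12}$. By \eqref{cap}, some $(x-y)^sp(x,y)$ is then a denominator of $\Phi(x)\Phi(y)$ modulo $h^3$. Apply this product to $1\in W$, set all $\xi_r=0$ and take the coefficient of $h^2$. We get $(x-y)^spf\in\CC((x,y))$. Multiplying by $1/f$ and setting $x=\lambda y$ gives $p(\lambda y,y)=0$, a contradiction.
\end{proof}

The action in the second example is modelled on the annihilation operators of \cite[Lemma 2.1]{EK} and \cite[Sect. 4]{BKZ}.

\begin{pro}
There is a topologically free $\YK$-module which satisfies \eqref{restr} for $n=1$ but not for $n=2$. It does not correspond to a deformed module.
\end{pro}

\begin{proof}
Let $W$ be topologically free on vectors $w$ and $\beta_{ij}^{(r)}$, where $1\leqslant i,j\leqslant N$ and $r\geqslant0$. Put $\beta(x)=\sum_{i,j,r} e_{ij}\ot\beta_{ij}^{(r)}x^r$, $\beta_i=\beta_i(x_i)$ and $\Gamma_{ij}=\beta_iQ_{ij}K_j$. Define $B$ by
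\begin{equation}\label{act}
B(x)w=K(x)w+h\beta(x),\qquad B_1Q_{12}\beta_2=\R_{12}^{-1}\,\Gamma_{21}\,\Rp_{12},
\end{equation}
where $\R_{12}^{-1}$ is expanded in powers of $x_2/x_1$. Both $\R_{12}$ and $\Rp_{12}$ equal $x_1/x_2$ times an invertible power series in $x_2/x_1$. So, modulo $h^k$, the right side of the second formula has entries in $W_k((x_1))[[x_2]]$. Insertion of $Q_{12}$ is invertible over $\CC[x_1][[x_2,h]]$. Therefore \eqref{act} defines a matrix of fields $B$, and $B\equiv K\bmod h$.

We check \eqref{RE} on $w$. We have $B_{12}w=K_{12}w+h\Gamma_{12}+h\R_{12}^{-1}\Gamma_{21}\Rp_{12}$, and likewise with the labels interchanged. By \eqref{uni} and the reflection equation for $K$,
\[
\R_{12}B_{12}w=\R_{12}K_{12}w+h\R_{12}\Gamma_{12}+h\Gamma_{21}\Rp_{12}=B_{21}\Rp_{12}w .
\]
Next, we check it on the vectors $\beta_{ij}^{(r)}$. By \eqref{act} and \eqref{QQ},
\begin{align*}
B_{12}Q_{13}Q_{23}\beta_3
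&=B_1Q_{12}Q_{13}\,\R_{23}^{-1}\beta_3Q_{32}K_2\Rp_{23}\\
&=\R_{23}^{-1}\,(B_1Q_{13}\beta_3)\,Q_{12}Q_{32}K_2\Rp_{23}\\
&=(\R_{13}\R_{23})^{-1}\beta_3\,Q_{31}Q_{32}\,K_{12}\,\Rp_{13}\Rp_{23}.
\end{align*}
Multiply on the left by $\R_{12}$, and move it to the right using \eqref{ybe}, \eqref{QQ} and the reflection equation for $K$. This gives
\[
\R_{12}B_{12}\,Q_{13}Q_{23}\beta_3=B_{21}Q_{23}Q_{13}\beta_3\,\Rp_{12}=B_{21}\Rp_{12}\,Q_{13}Q_{23}\beta_3 .
\]
Insertion of $Q_{13}Q_{23}$ is invertible over $\CC[x_1,x_2][[x_3,h]]$, so \eqref{RE} holds on all $\beta_{ij}^{(r)}$. Thus $W$ is a $\YK$-module.

Suppose that $B_{12}w$ has entries in $W((x_1,x_2))_h$. Then so does $\R_{12}^{-1}\Gamma_{21}\Rp_{12}$. Its component along $\beta_{ij}^{(0)}$ is $\R_{12}^{-1}(e_{ij})_2Q_{21}K_1\Rp_{12}$. Taking linear combinations, we may replace $e_{ij}$ by $XK(x_2)$ for any $X\in E$. This gives
\[
\R_{12}^{-1}X_2K_{21}\Rp_{12}=\R_{12}^{-1}X_2\R_{12}K_{12}.
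\]
Hence $\R_{12}^{-1}X_2\R_{12}$ has entries in $\CC((x_1,x_2))[[h]]$. Write $\R(x)\equiv1-x+h\,r(x)\bmod h^2$, so that $r(1)=P$ by \eqref{props}. The coefficient of $h$ in $\R_{12}^{-1}X_2\R_{12}$ is
\[
(1-x_1/x_2)^{-1}\,[X_2,r(x_1/x_2)].
\]
Multiplying by $1-x_1/x_2$ and setting $x_1=x_2$, we get $[X_2,P]=0$. This is false for nonscalar $X$, so \eqref{restr} fails for $n=2$. The last assertion follows from Theorem \ref{iso}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJK} L. Bagnoli, N. Jing, S. Ko\v{z}i\'c, \emph{Associating modules for the $h$-Yangian and quantum elliptic algebra in type $A$ with $h$-adic quantum vertex algebras}, arXiv:2601.00371.

\bibitem{BK1} L. Bagnoli, S. Ko\v{z}i\'c, \emph{Deformed quantum vertex algebra modules associated with braidings}, arXiv:2405.04137.

\bibitem{BK2} L. Bagnoli, S. Ko\v{z}i\'c, \emph{Associating deformed $\phi$-coordinated modules for the quantum affine vertex algebra with orthogonal twisted $h$-Yangians}, arXiv:2407.00515.

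\bibitem{BK3} L. Bagnoli, S. Ko\v{z}i\'c, \emph{Evaluation-type deformed modules over the quantum affine vertex algebras of type $A$}, arXiv:2604.12842.

\bibitem{BKZ} L. Bagnoli, S. Ko\v{z}i\'c, J. Zhang, \emph{Invariants of the extended twisted $h$-Yangian}, arXiv:2607.19127.

\bibitem{D} V. G. Drinfeld, \emph{Quantum groups}, Proc. ICM (Berkeley, 1986), Amer. Math. Soc., 1987, 798--820.

\bibitem{EK} P. Etingof, D. Kazhdan, \emph{Quantization of Lie bialgebras, V}, Selecta Math. (N.S.) \textbf{6} (2000), 105--130.

\bibitem{FM} L. Freidel, J.-M. Maillet, \emph{Quadratic algebras and integrable systems}, Phys. Lett. B \textbf{262} (1991), 278--284.

\bibitem{GH} F. Gavarini, G. Halbout, \emph{Tressages des groupes de Poisson formels \`a dual quasitriangulaire}, J. Pure Appl. Algebra \textbf{161} (2001), 295--307.

\bibitem{K} S. Ko\v{z}i\'c, \emph{On the quantum affine vertex algebra associated with trigonometric $R$-matrix}, Selecta Math. (N.S.) \textbf{27} (2021), 45.

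\bibitem{Li1} H.-S. Li, \emph{Nonlocal vertex algebras generated by formal vertex operators}, Selecta Math. (N.S.) \textbf{11} (2005), 349--397.

\bibitem{Li2} H.-S. Li, \emph{$\phi$-coordinated quasi-modules for quantum vertex algebras}, Comm. Math. Phys. \textbf{308} (2011), 703--741.

\bibitem{MRS} A. I. Molev, E. Ragoucy, P. Sorba, \emph{Coideal subalgebras in quantum affine algebras}, Rev. Math. Phys. \textbf{15} (2003), 789--822.

\end{thebibliography}

\end{document}
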